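\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{introA}{Theorem~\ref{thm:riemann}}
\newtheorem*{introB}{Theorem~\ref{thm:pieces}}

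\title{Riemann minimal examples in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that Heisenberg space contains a two-parameter family of properly embedded minimal surfaces of genus zero with infinitely many ends. The ends are asymptotic to parallel vertical planes, and the surfaces are foliated by convex curves and vertical geodesics. We regard the height above one of these planes as a function of the normal direction. This reduces the construction to a Dirichlet problem on a slit cylinder, which has a unique solution. As a consequence, we classify the minimal annuli with convex sections that span two lines in a slab, in every unimodular semidirect product $\R^2\rtimes\R$.
\end{abstract}

\noindent\textit{Mathematics Subject Classification:} \emph{53A10, 53C42}.

\section{Introduction}

Riemann's minimal examples are singly periodic surfaces of $\R^3$, foliated by circles and lines in parallel planes. By a theorem of Meeks, P\'erez and Ros~\cite{MPR}, they are the only properly embedded minimal planar domains of infinite topology. Hauswirth~\cite{Ha} found their analogues in $\Hy^2\times\R$ and $\Sp^2\times\R$. Rodr\'iguez~\cite{Ro} gave other planar domains with infinitely many ends in $\Hy^2\times\R$, and Bueno~\cite{Bu} recently obtained analogues with prescribed mean curvature in $\R^3$. In Heisenberg space $\Nil_3$, the closest earlier work is that of Daniel and Hauswirth~\cite{DH}, whose horizontal catenoids meet a family of parallel vertical planes in convex curves. Similar annuli are due to Desmonts~\cite{De} in $\Sol_3$ and to Zang~\cite{Za} in $\wt{E}(2)$, and periodic surfaces of Scherk type are due to Menezes~\cite{Me}. To our knowledge, it has remained open whether $\Nil_3$ contains Riemann examples, or any properly embedded minimal surface of finite genus with infinitely many ends.

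We answer this question. There is no restriction on the distance between the ends.

\begin{introA}
For every $d>0$ and $\alpha\in(0,\pi)$, there is a properly embedded, singly periodic minimal surface $\Rr(d,\alpha)$ in $\Nil_3$ of genus zero, with infinitely many ends asymptotic to parallel vertical planes spaced $2d$ apart. It meets each of these planes in a vertical geodesic, along which its normal sweeps an angle $\alpha$. It meets every other parallel plane in a strictly convex Jordan curve. These surfaces are pairwise non-congruent.
\end{introA}

The surface is obtained by Schwarz reflection from its part between two consecutive planes (Section~\ref{sec:riemann}). To find this part, we describe its sections by their support functions, as Longinetti~\cite{Lo} did in $\R^3$, and then take the normal direction as the independent variable. The height becomes a solution of a quasilinear elliptic equation on a cylinder, and the two boundary lines become slits. The equation is invariant under translations along the cylinder. In $\R^3$ these translations are the deformation of L\'opez and Ros~\cite{LR}.

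This invariance is used twice. In Section~\ref{sec:height} it allows us to apply the sliding method of Berestycki and Nirenberg~\cite{BN}, which shows that the height is monotone and hence that the sections are convex. In Section~\ref{sec:riemann} it solves the period problem. Properness follows from a barrier at the two ends of the cylinder.

\medskip

The argument applies to all unimodular semidirect products and also gives uniqueness. The following statement is a counterpart, for surfaces with convex sections, of the Euclidean theorems of Hoffman, Karcher and Rosenberg~\cite{HKR} and of Toubiana~\cite{To}.

\begin{introB}
In a slab of a unimodular semidirect product $\R^2\rtimes_B\R$, consider the properly embedded minimal annuli that are bounded by one line in each boundary plane and have closed, positively curved sections. The two lines are always parallel. Once their direction and the side occupied by the sections are fixed, these annuli form exactly one family, parametrized by $\R$, up to translations of $\R^2$.
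\end{introB}

We also obtain Riemann examples for every left-invariant metric on $\wt{E}(2)$ (Theorem~\ref{thm:e2}).

\section{Preliminaries}

\subsection{Heisenberg space as a semidirect product}

Let $B$ be a real $2\times2$ matrix with zero trace. The group $\R^2\rtimes_B\R$ consists of the pairs $(X,y)$, with $X=(x,z)\in\R^2$ and $y\in\R$. Its law and its left-invariant metric are
\[
(X,y)*(X',y')=(X+e^{yB}X',\,y+y'),\qquad ds^2=|e^{-yB}dX|^2+dy^2;
\]
see~\cite{MP}. The volume element is $dX\,dy$. The planes $P_t=\{y=t\}$ are flat and minimal. The translations in $X$ and the map $(X,y)\mapsto(-X,y)$ are isometries.

For $B=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ we get Heisenberg space:
\[
ds^2=dx^2+dy^2+(dz-y\,dx)^2.
\]
It fibers over the Euclidean $(x,y)$-plane, and every isometry preserves this fibration. The fibers are the \emph{vertical geodesics}, and the $P_t$ are parallel \emph{vertical planes}. We allow any traceless $B$ until Section~\ref{sub:complete}.

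\subsection{Surfaces with convex sections}\label{sub:convex}

Let $\Sp^1=\R/2\pi\Z$, $n(\phi)=(\cos\phi,\sin\phi)$ and $n'=(-\sin\phi,\cos\phi)$. A dot denotes the standard scalar product of $\R^2$. The norm of the form $n(\phi)\cdot dX$ is
\[
w(y,\phi)=|e^{yB^{\top}}n(\phi)|.
\]
Since $\det e^{yB}=1$, we have
\begin{equation}\label{eq:w}
w_{\phi\phi}+w=w^{-3}\qquad\text{and}\qquad\int_0^{2\pi}w^{-2}\,d\phi=2\pi.
\end{equation}
Indeed, $m=e^{yB^{\top}}n$ satisfies $m_{\phi\phi}=-m$, so $w^3(w_{\phi\phi}+w)=\det(m,m_\phi)^2=1$. The integral is twice the area of the ellipse $\{p:|e^{yB^{\top}}p|\le1\}$.

Fix $d>0$. A surface has \emph{convex sections} if it meets each $P_y$, $|y|<d$, transversally along a Jordan curve whose curvature does not vanish. Let $h(y,\cdot)$ be the support function of this curve. In the open slab $\{|y|<d\}$, the surface is parametrized by
\begin{equation}\label{eq:param}
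(y,\phi)\mapsto(hn+h_\phi n',\,y),\qquad\text{with }\rho=h+h_{\phi\phi}>0.
\end{equation}
We define a function $u$ on the surface by
\[
h_y=w\sinh u.
\]
The outer unit normal $N$ is dual to the form
\begin{equation}\label{eq:normal}
\frac{n\cdot dX-w\sinh u\,dy}{w\cosh u}.
\end{equation}
In particular $\langle N,\partial_y\rangle=-\tanh u$. We use $(u,\phi)$ as a Gauss map, with values in the cylinder $\Cc=\R\times\Sp^1$.

\begin{definition}
A \emph{Riemann piece} is a smooth, properly embedded minimal surface with boundary $\Sigma\subset\{|y|\le d\}$ that has convex sections and satisfies
\[
\partial\Sigma=\Sigma\cap\{|y|=d\}=L_-\cup L_+,
\]
where $L_\pm$ is a straight line of $P_{\pm d}$.
\end{definition}

\subsection{Reflections}\label{sub:reflection}

We use the following regularity theorem~\cite[Chapter~4]{LU}. A $C^1$ weak solution of a quasilinear elliptic equation in divergence form with smooth coefficients is smooth. If it is $C^1$ up to a flat part of the boundary and constant there, then it is smooth up to that part.

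Suppose that a smooth minimal surface contains a curve $L$ in its boundary, and that some isometry is a rotation of angle $\pi$ about $L$. The surface and its image meet in a $C^1$ way along $L$, so their union is smooth and minimal there. This is Schwarz reflection; see~\cite{AR} for its use in homogeneous spaces. In $\Nil_3$, the rotation about the vertical geodesic $\{x=x_0,\ y=y_0\}$ is the isometry
\begin{equation}\label{eq:rotation}
(x,y,z)\mapsto\big(2x_0-x,\ 2y_0-y,\ z-2y_0(x-x_0)\big).
\end{equation}

\subsection{Notation}

Given $\lambda_\pm\in\R$ and $\phi_\pm\in\Sp^1$, consider the \emph{slits}
\[
S_-=\{u\le\lambda_-,\ \phi=\phi_-\},\qquad S_+=\{u\ge\lambda_+,\ \phi=\phi_+\}.
\]
We always assume that they are disjoint. Put $D=\Cc\setminus(S_-\cup S_+)$ and $R_0=1+\max|\lambda_\pm|$. Let $\wh D$ be the cylinder cut open along the slits: for each slit, we add to $D$ its \emph{tip} $(\lambda_\pm,\phi_\pm)$ and its two \emph{banks}. Thus $\wh D$ is a closed annulus with one point removed from each boundary circle. Its part $\{u\le-R_0\}$ is a half-strip, on which we take $\phi\in[\phi_-,\phi_-+2\pi]$.

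Gradients and integrals on $\Cc$ refer to $du^2+d\phi^2$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The height function}\label{sec:height}

\subsection{The equation on the cylinder}

For a function $T(u,\phi)$, set
\[
\Qq(T)=\partial_u\big(w^{-3}T_u\big)+\partial_\phi\big(wT_\phi\big)+w_\phi T_\phi .
\]
Here and below, $w$ and its partial derivatives $w_y,w_\phi$ are evaluated at $(T,\phi)$, while $\partial_u$ and $\partial_\phi$ are total derivatives. We associate with $T$ two $\R^2$-valued $1$-forms:
\[
\omega_\pm=\tfrac12e^{\pm u}\big(n'\,\eta\pm(wn+w_\phi n')\,dT\big),
\qquad\text{where }\eta=w^{-3}T_u\,d\phi-wT_\phi\,du.
\]

\begin{theorem}\label{thm:rep}
Let $T$ be a smooth function on an open subset of $\Cc$. Suppose that $T_u>0$ and that $(u,\phi)\mapsto(T,\phi)$ is a diffeomorphism onto $(-d,d)\times\Sp^1$.

If $\Qq(T)=0$, then $\omega_+$ and $\omega_-$ are closed. If in addition $\omega_++\omega_-=dX$ is exact, then $F=(X,T)$ is an embedding onto a minimal annulus with convex sections. Its support function is $h=X\cdot n$ and its Gauss map is $(u,\phi)$.

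Conversely, every minimal surface with convex sections in $\{|y|<d\}$ arises in this way.
\end{theorem}

The proof is a computation, given in Appendix~\ref{app}.

\begin{remark}\label{rem:sym}
The equation $\Qq(T)=0$ is invariant under translations in $u$. It is also preserved by the substitution $(u,T,B)\mapsto(-u,-T,-B)$, which exchanges the roles of $S_-$ and $S_+$ and those of $\omega_+$ and $\omega_-$. We therefore write most arguments for $S_-$ only.
\end{remark}

\subsection{The Dirichlet problem}

\begin{definition}
A \emph{height function} for the slits $S_\pm$ is a continuous function $T:\Cc\to[-d,d]$ such that:
\begin{enumerate}
\item $T$ is smooth on $D$ and $\Qq(T)=0$ there;
\item $T=\pm d$ on $S_\pm$, and $T\to\pm d$ uniformly as $u\to\pm\infty$.
\end{enumerate}
\end{definition}

For a continuous function $S$ with $|S|\le d$, consider the linear operator
\[
\Ll_Sf=\partial_u(w^{-3}f_u)+\partial_\phi(wf_\phi)+w_\phi f_\phi,
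\]
with coefficients evaluated at $(S,\phi)$. Then $\Qq(T)=\Ll_TT$. This operator has no term of order zero, and its ellipticity constants and coefficient bounds depend only on $B$ and $d$. The theory of weak solutions in~\cite[Chapter~8]{GT} gives unique solvability of the Dirichlet problem on bounded domains and the maximum principle. It also gives the Harnack inequality and H\"older estimates up to a Lipschitz boundary, with constants independent of $S$. The boundary estimates hold at the tips as well. Indeed, in polar coordinates the map $(r,\theta)\mapsto(r,\theta/2)$ is bi-Lipschitz from a disk cut along a radius onto a half-disk, so it preserves this class of operators.

\begin{lemma}\label{lem:est}
A height function satisfies $|T|<d$ on $D$ and is smooth up to the banks. There is $\gamma\in(0,1)$ such that
\begin{align}
|\nabla T|&\le Cr^{\gamma-1}&&\text{at small distance $r$ from a tip},\label{eq:tip}\\
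|T\mp d|+|\nabla T|&\le Ce^{-2\gamma|u|}&&\text{for }\pm u\ge R_0.\label{eq:decay}
\end{align}
In particular $\nabla T\in L^1(\Cc)\cap L^2(\Cc)$.
\end{lemma}

\begin{proof}
The strict inequality follows from the strong maximum principle. Put $\tau=T+d$. Apply the Caccioppoli inequality to $(\tau-\delta)_+$ near a point of $S_-$ and let $\delta\to0$. This shows that $\tau$ is locally $H^1$ up to the slit. Hence $\tau$ is a weak solution of $\Ll_T\tau=0$ with zero boundary values, and it is H\"older continuous with uniform local bounds. The same is then true of the coefficients of $\Ll_T$. The $C^{1,\beta}$ estimates of~\cite[Section~8.11]{GT} and the Schauder estimates give smoothness up to the banks. Near the tip we have $\tau\le Cr^\gamma$, and the $C^{1,\beta}$ estimates on rescaled dyadic annuli give~\eqref{eq:tip}.

For $s\le-R_0$, let $m(s)=\sup_{u\le s}\tau$. By the maximum principle, this supremum is attained on $\{u=s\}$. On the rectangle $[s-2,s]\times[\phi_-,\phi_-+2\pi]$, the function $m(s)-\tau$ is a solution with values in $[0,m(s)]$, equal to $m(s)$ on both banks. By the boundary H\"older estimate, it is at least $m(s)/2$ at the points of $\{u=s-1\}$ within a fixed distance of the banks. By the Harnack inequality, it is at least $c\,m(s)$ on all of $\{u=s-1\}$. Therefore
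\begin{equation}\label{eq:osc}
m(s-1)\le(1-c)\,m(s),
\end{equation}
where $c$ depends only on $B$ and $d$. So $\tau$ decays exponentially. The $C^{1,\beta}$ estimates give~\eqref{eq:decay}, after decreasing $\gamma$ if necessary.
\end{proof}

\begin{proposition}\label{prop:exist}
Every pair of disjoint slits has a height function.
\end{proposition}

\begin{proof}
Let $R>R_0$. To a continuous function $S:[-R,R]\times\Sp^1\to[-d,d]$, associate the solution of $\Ll_Sf=0$ on $D\cap\{|u|<R\}$ that equals $\pm d$ on $S_\pm\cup\{u=\pm R\}$. Then $|f|\le d$, and $f$ satisfies H\"older and $H^1$ bounds independent of $S$. These bounds and uniqueness for the linear problem show that $S\mapsto f$ is compact and continuous for the uniform norm. By Schauder's theorem it has a fixed point $T_R$.

The local H\"older bounds do not depend on $R$. So a subsequence of $(T_R)$ converges as $R\to\infty$, locally uniformly on $\Cc$ and smoothly on $D$. The limit $T$ solves $\Qq(T)=0$ and equals $\pm d$ on $S_\pm$. The proof of~\eqref{eq:osc} applies to $T_R$ for $-R+2\le s\le-R_0$. Thus $T+d$ decays exponentially as $u\to-\infty$. The other end is symmetric.
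\end{proof}

\subsection{Uniqueness and monotonicity}

We now use the sliding method, in the form adapted to unbounded domains by Berestycki, Hamel and Monneau~\cite{BHM}. The gradient may be unbounded at the tips, so we carry out the comparison step with a Kato inequality.

\begin{proposition}\label{prop:unique}
The height function is unique, and $T_u>0$ on $D$. The map $(u,\phi)\mapsto(T,\phi)$ is a diffeomorphism from $D$ onto $(-d,d)\times\Sp^1$.
\end{proposition}

\begin{proof}
Let $T$ and $\wt T$ be two height functions, possibly equal, and let $\gamma$ be valid for both in Lemma~\ref{lem:est}. For $s\ge0$ and $\epsilon\in(0,d)$, put
\[
T^s(u,\phi)=T(u+s,\phi),\qquad V=\wt T-T^s,\qquad K_s=\{\wt T\ge-d+\epsilon\}\cap\{T^s\le d-\epsilon\}.
\]
The sets $K_s$ are closed, lie in a fixed compact set, and are empty for large $s$. Let $\Omega_s$ be the complement in $\Cc$ of $S_-\cup\{u\ge\lambda_+-s,\ \phi=\phi_+\}$. This set is open, connected and dense. Both $\wt T$ and $T^s$ are smooth solutions on $\Omega_s$, and $V\le0$ outside it.

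\medskip\noindent\emph{Step 1. If $\epsilon$ is small, independently of $s$, then $V\le0$ on $K_s$ implies $V\le0$ on $\Cc$.}

Assume that $V\le0$ on $K_s$. Then $\{V>0\}$ is the disjoint union of the open sets
\[
U=\{V>0,\ \wt T<-d+\epsilon\}\qquad\text{and}\qquad U'=\{V>0,\ T^s>d-\epsilon\}.
\]
In particular $V=0$ on $\partial U$. We show that $U$ is empty. The proof for $U'$ is symmetric, in the variable $u+s$.

Define $a(y,\phi)=\int_0^yw(t,\phi)^{-3}dt$ and $b(y,\phi)=\int_0^yw(t,\phi)\,dt$. By~\eqref{eq:w} we have $b_{\phi\phi}=a-b$, and hence
\[
\Qq(T)=(\partial_u^2-1)\big[a(T,\phi)\big]+(\partial_\phi^2+1)\big[b(T,\phi)\big].
\]
On $U$, set $p=a(\wt T,\phi)-a(T^s,\phi)$ and $q=b(\wt T,\phi)-b(T^s,\phi)$. These functions are positive and comparable to $V$, and
\begin{equation}\label{eq:pq}
p_{uu}-p+q_{\phi\phi}+q=0\quad\text{on }U.
\end{equation}
By Lemma~\ref{lem:est}, their extensions by zero belong to $H^1(\Cc)\cap W^{1,1}(\Cc)$.

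Choose $R_1$ such that $\wt T>0$ for $u\ge R_1$, so that $U\subset\{u<R_1\}$. Put
\[
w_0=w(-d,\phi),\qquad f=2e^{\gamma R_1}-e^{\gamma u},\qquad\chi=w_0f.
\]
For $\delta>0$, test~\eqref{eq:pq} against $\chi\min(V/\delta,1)\in H^1_0(U)$:
\[
\int_U\min(V/\delta,1)\big(p_u\chi_u+q_\phi\chi_\phi+(p-q)\chi\big)
=-\frac1\delta\int_{U\cap\{V<\delta\}}\chi\,(p_uV_u+q_\phi V_\phi).
\]
We have
\[
p_u=w(\wt T,\phi)^{-3}V_u+O\big(V|\nabla T^s|\big),\qquad
q_\phi=w(\wt T,\phi)V_\phi+O\big(V(1+|\nabla T^s|)\big).
\]
Therefore $p_uV_u+q_\phi V_\phi\ge-CV^2(1+|\nabla T^s|^2)$. The right-hand side of the identity is thus at most $C\int_{U\cap\{V<\delta\}}V(1+|\nabla T^s|^2)$, which tends to $0$ with $\delta$. Passing to the limit, integrating by parts and using~\eqref{eq:w}, we obtain
\begin{equation}\label{eq:kato}
\int_U\Big(f\,(w_0p-w_0^{-3}q)+\gamma^2e^{\gamma u}w_0\,p\Big)\le0.
\end{equation}
On the other hand,
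\[
w_0p-w_0^{-3}q=\int_{T^s}^{\wt T}\big(w_0\,w(t,\phi)^{-3}-w_0^{-3}\,w(t,\phi)\big)\,dt,
\]
and this integrand vanishes at $t=-d$. So $|w_0p-w_0^{-3}q|\le C(\wt T+d)V$. On $U$, estimate~\eqref{eq:decay} gives
\[
\wt T+d\le\min(\epsilon,Ce^{2\gamma u})\le C\sqrt\epsilon\,e^{\gamma u}.
\]
The integrand in~\eqref{eq:kato} is therefore at least $(c-C\sqrt\epsilon)\,e^{\gamma u}V$, with $c$ and $C$ independent of $s$ and $\epsilon$. For small $\epsilon$ this forces $U=\emptyset$.

\medskip\noindent\emph{Step 2. We have $\wt T\le T^s$ for all $s\ge0$.}

By Step~1 this holds for large $s$. Let $s_0\ge0$ be the smallest number such that it holds for all $s\ge s_0$, and suppose that $s_0>0$.

Assume that $\wt T=T^{s_0}$ at a point of $K_{s_0}$. The common value lies in $(-d,d)$, so this point belongs to $\Omega_{s_0}$. The strong maximum principle gives $\wt T\equiv T^{s_0}$. This is impossible, because $\wt T=-d<T^{s_0}$ at the tip of $S_-$. Hence $\wt T<T^{s_0}$ on $K_{s_0}$. By compactness, $\wt T<T^s$ on $K_s$ for all $s$ close to $s_0$. Step~1 now contradicts the choice of $s_0$.

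\medskip

Taking $s=0$ and exchanging the two functions proves uniqueness. Taking $\wt T=T$ gives $T_u\ge0$. The function $T_u$ solves the linearized equation on $D$ and is not identically zero, so it is positive. Finally, for each $\phi$ the set $\{u:(u,\phi)\in D\}$ is an open interval, on which $T$ increases from $-d$ to $d$.
\end{proof}

\subsection{A barrier at the ends}

The following lower bound will send the two ends of the cylinder to infinity.

\begin{lemma}\label{lem:barrier}
There is $R\ge R_0$ such that, for $u\le-R$:
\begin{enumerate}
\item $|T_\phi|\ge ce^u$ on both banks of $S_-$;
\item $T+d\ge c_Je^u$ for $\phi$ in any compact interval $J\subset(\phi_-,\phi_-+2\pi)$, with $c_J>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tau=T+d$ satisfies $\mathcal P\tau=0$, where
\[
\mathcal P=\partial_u^2+w^4\partial_\phi^2-3w^{-1}w_yT_u\,\partial_u+w^3(2w_\phi+w_yT_\phi)\,\partial_\phi .
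\]
Put $\psi(\phi)=\int_{\phi_-}^\phi w(-d,\theta)^{-2}d\theta$. By~\eqref{eq:w}, $\psi$ ranges over $[0,2\pi]$. By~\eqref{eq:decay}, the coefficients of $\mathcal P$ converge uniformly as $u\to-\infty$ to those of $\partial_u^2+\partial_\psi^2$. Consider
\[
\beta=e^u\big(1-\cos\psi+\sin(\psi/2)\big).
\]
This function is positive between the banks and vanishes on them with nonzero normal derivative. Moreover,
\[
(\partial_u^2+\partial_\psi^2)\beta=e^u\big(1+\tfrac34\sin(\psi/2)\big)\ge e^u.
\]
Hence $\mathcal P\beta>0$ on $\{u\le-R\}$ when $R$ is large. By Hopf's boundary lemma, $\tau\ge c\beta$ on $\{u=-R\}$ for some $c>0$. Both functions vanish on the banks and tend to $0$ as $u\to-\infty$. The maximum principle gives $\tau\ge c\beta$ on the half-strip, which implies both statements.
\end{proof}

\section{Riemann examples in Heisenberg space}\label{sec:riemann}

\subsection{The period problem}

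Let $T$ be the height function of a pair of slits. Let $\Pi_\pm\in\R^2$ be the period of the closed form $\omega_\pm$ along a level curve of $T$, oriented by increasing $\phi$.

\begin{lemma}\label{lem:period}
There are positive numbers $p_\pm$ such that
\[
\Pi_+=p_+\,n'(\phi_-)\qquad\text{and}\qquad\Pi_-=p_-\,n'(\phi_+).
\]
If $\omega_++\omega_-$ is exact, then $\phi_+=\phi_-+\pi$. Conversely, suppose that $\phi_+=\phi_-+\pi$ and let $\ell\in\R$. Then $\omega_++\omega_-$ is exact for exactly one pair $(\lambda_-,\lambda_+)$ with $\lambda_--\lambda_+=\ell$.
\end{lemma}

\begin{proof}
We compute $\Pi_+$ on the following contour. It follows $\{u=-R\}$ from $\phi_-$ to $\phi_-+2\pi$, goes up the bank $\phi=\phi_-+2\pi$, turns around the tip on a circle of radius $r$, and goes down the bank $\phi=\phi_-$. By~\eqref{eq:tip} and~\eqref{eq:decay}, the contributions of the two circles tend to $0$ as $r\to0$ and $R\to\infty$. Along the banks, $dT=0$ and $\eta=-wT_\phi\,du$. By Hopf's lemma, $T_\phi>0$ on the bank $\phi=\phi_-$ and $T_\phi<0$ on the other one. Hence $\Pi_+=p_+n'(\phi_-)$, with
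\[
p_+=\frac{w(-d,\phi_-)}2\int_{-\infty}^{\lambda_-}e^u\big(|T_\phi(u,\phi_-)|+|T_\phi(u,\phi_-+2\pi)|\big)\,du>0.
\]
The formula for $\Pi_-$ follows from Remark~\ref{rem:sym}.

Thus $\Pi_++\Pi_-=0$ if and only if $\phi_+=\phi_-+\pi$ and $p_+=p_-$. If both slits are translated by $s$ in the $u$ direction, then so is $T$, by uniqueness. This replaces $p_\pm$ by $e^{\pm s}p_\pm$, and exactly one value of $s$ makes these two numbers equal.
\end{proof}

\subsection{The fundamental piece}

\begin{theorem}\label{thm:pieces}
Let $\Sigma$ be a Riemann piece in the slab $\{|y|\le d\}$ of $\R^2\rtimes_B\R$, where $\operatorname{tr}B=0$. As $y\to\pm d$, the convex regions bounded by its sections converge to half-planes, whose outer normals $n(\phi_\pm)$ are opposite. In particular $L_-$ and $L_+$ are parallel. Moreover, both extrema in
\[
\ell=\max_{L_-}u-\min_{L_+}u
\]
are attained. For every $\phi_-\in\Sp^1$ and $\ell\in\R$ there is a Riemann piece with these data, and it is unique up to translations of $\R^2$.
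\end{theorem}

\begin{proof}
We begin with existence. Take the slits given by Lemma~\ref{lem:period} and write $\omega_++\omega_-=dX$. By Theorem~\ref{thm:rep} and Proposition~\ref{prop:unique}, $F=(X,T)$ embeds $D$ as a minimal annulus with convex sections. The map $F$ is smooth up to the banks. By~\eqref{eq:tip}, it extends continuously to $\wh D$. We use on $\R^2$ the coordinates
\[
\xi=X\cdot n(\phi_-),\qquad\zeta=X\cdot n'(\phi_-).
\]
By~\eqref{eq:param}, along each section we have
\begin{equation}\label{eq:zeta}
\frac{d\zeta}{d\phi}=\rho\cos(\phi-\phi_-).
\end{equation}

\noindent\emph{The boundary lines.} Along the banks of $S_-$,
\[
d\xi=0,\qquad d\zeta=-w\cosh u\;T_\phi\,du.
\]
So $\zeta$ is strictly monotone along the curve formed by the two banks and the tip. By Lemma~\ref{lem:barrier}, $\cosh u\,|T_\phi|\ge c$ for $u\le-R$. Hence, as $u\to-\infty$, $\zeta$ tends to $+\infty$ on the bank $\phi=\phi_-$ and to $-\infty$ on the other one. Therefore $F$ maps this curve bijectively onto a whole line $L_-\subset P_{-d}$. In the same way, $S_+$ gives a line $L_+\subset P_d$. In particular $F$ is injective on $\wh D$.

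\medskip\noindent\emph{Properness.} Let $(u_k,\phi_k)\in\wh D$ with $u_k\to-\infty$ and $\phi_k\to\phi_*\in[\phi_-,\phi_-+2\pi]$. It is enough to show that $|X(u_k,\phi_k)|\to\infty$. The points on the banks have just been treated, so we assume that $(u_k,\phi_k)\in D$. Put $y_k=T(u_k,\phi_k)$, so that $y_k\to-d$.

Suppose first that $\phi_*$ is interior to a compact interval $J\subset(\phi_-,\phi_-+2\pi)$. For $\phi\in J$ and $y$ close to $-d$, Lemma~\ref{lem:barrier} gives
\[
h_y=w\sinh u\le-ce^{-u}\le-\frac{c}{y+d}.
\]
Hence $h\to+\infty$ uniformly on $J$ as $y\to-d$. Since $h=X\cdot n$, the claim follows.

Suppose next that $\phi_*=\phi_-$; the case $\phi_*=\phi_-+2\pi$ is similar. Fix $u_0\le-R_0$. For large $k$,
\[
T(u_0,\phi_-)=-d<y_k<T(u_0,\phi_k).
\]
So $T(u_0,\phi_k')=y_k$ for some $\phi_k'\in(\phi_-,\phi_k)$. By~\eqref{eq:zeta},
\[
\liminf_k\zeta(u_k,\phi_k)\ge\lim_k\zeta(u_0,\phi_k')=\zeta(u_0,\phi_-).
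\]
The right-hand side tends to $+\infty$ as $u_0\to-\infty$. Thus $F$ is proper, and it is a homeomorphism from $\wh D$ onto a closed set $\Sigma$.

\medskip\noindent\emph{Smoothness at the boundary.} Consider a point of $\partial\wh D$ over $S_-$, possibly the tip. By~\eqref{eq:zeta} and the description of $L_-$, the map $(\zeta,T)$ is injective near this point. It takes values in the half-plane $\{y\ge-d\}$ and sends exactly the boundary points to $\{y=-d\}$. By invariance of domain, its image contains a half-disk centered at the image of the point. So $\Sigma$ is locally a graph $\xi=g(\zeta,y)$ over a half-disk, and $g$ is constant on the diameter. By~\eqref{eq:normal},
\[
\cos(\phi-\phi_-)\,dg=-\sin(\phi-\phi_-)\,d\zeta+w\sinh u\,dy.
\]
Since $(u,\phi)$ is continuous on $\Sigma$, the function $g$ is $C^1$ up to the diameter. It solves the minimal surface equation, so it is smooth up to the diameter by Section~\ref{sub:reflection}.

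Hence $\Sigma$ is a Riemann piece. Along $L_\pm$ we have $\phi=\phi_\pm$, and $\max_{L_-}u-\min_{L_+}u=\lambda_--\lambda_+=\ell$.

\medskip\noindent\emph{Classification.} Now let $\Sigma$ be any Riemann piece. By the boundary maximum principle, it is transverse to the minimal plane $P_{-d}$ along $L_-$. Since $\Sigma$ is proper, its sections converge to $L_-$ as $y\to-d$, smoothly on compact sets and with multiplicity one. The regions that they bound therefore converge to a half-plane bounded by $L_-$. Let $n(\phi_-)$ be its outer normal. Then $h(y,\phi)\to+\infty$ as $y\to-d$ for every $\phi\ne\phi_-$.

By Theorem~\ref{thm:rep}, $u(y,\phi)$ is strictly increasing in $y$. Since $h_y=w\sinh u$, it tends to $-\infty$ as $y\to-d$ when $\phi\ne\phi_-$. Let $\lambda_-\in[-\infty,\infty)$ be its limit when $\phi=\phi_-$. Define $\phi_+$ and $\lambda_+$ in the same way.

For each $\phi$, let $T(\cdot,\phi)$ be the inverse of $u(\cdot,\phi)$, extended by $-d$ below its domain and by $d$ above it. For $|t|<d$ we have
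\[
\{T<t\}=\{u<u(t,\phi)\},\qquad\{T>t\}=\{u>u(t,\phi)\}.
\]
So $T$ is continuous on $\Cc$ and tends uniformly to $\pm d$ as $u\to\pm\infty$. By transversality, the Gauss map extends continuously to $L_-$ with values in $\Cc$, and $T=-d$ at these values. Hence $\lambda_-$ is finite, and so is $\lambda_+$.

By Theorem~\ref{thm:rep}, $T$ is therefore the height function of the slits defined by $(\lambda_\pm,\phi_\pm)$, and $\omega_++\omega_-=dX$ is exact. By Lemma~\ref{lem:period} and Proposition~\ref{prop:unique}, we have $\phi_+=\phi_-+\pi$, and $\Sigma$ is a translate of the piece constructed above for $\phi_-$ and $\ell=\lambda_--\lambda_+$.
\end{proof}

\subsection{Complete surfaces}\label{sub:complete}

We say that an end is \emph{asymptotic} to $P_t$ if it is a graph $y=g(X)$ outside a disk, with $g\to t$ and $|\langle N,\partial_y\rangle|\to1$ as $|X|\to\infty$.

\begin{theorem}\label{thm:riemann}
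For every $d>0$ and $\alpha\in(0,\pi)$, there is a connected, properly embedded minimal surface $\Rr(d,\alpha)$ in $\Nil_3$ with the following properties.
\begin{enumerate}
\item It is homeomorphic to $(\Sp^1\times\R)\setminus(\{0\}\times\Z)$. So it has genus zero, infinitely many annular ends and two limit ends.
\item It meets $P_t$ in a vertical geodesic if $t\in d+2d\Z$, and in a Jordan curve of positive curvature otherwise.
\item It has one annular end asymptotic to each plane $P_t$, $t\in d+2d\Z$.
\item It is invariant under the rotations of angle $\pi$ about its vertical geodesics, and under a left translation that sends $P_t$ to $P_{t+4d}$.
\item Along each of these geodesics, its normal sweeps an arc of length $\alpha$ in the horizontal unit circle.
\end{enumerate}
The surfaces $\Rr(d,\alpha)$ are pairwise non-congruent. Every Riemann piece in the slab $\{|y|\le d\}$ of $\Nil_3$ with a vertical boundary line is congruent to $\Rr(d,\alpha)\cap\{|y|\le d\}$ for some $\alpha$.
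\end{theorem}

\begin{proof}
Define $\ell$ by $\tanh(\ell/2)=-\cos\alpha$. Let $\Sigma$ be the Riemann piece with data $\phi_-=\pi$ and $\ell$. The lines $L_\pm$ are vertical geodesics. Let $r_\pm$ be the rotations~\eqref{eq:rotation} about them, and let $\Rr(d,\alpha)$ be the union of the images of $\Sigma$ under the group that they generate.

The images of $\{|y|\le d\}$ under this group are slabs with disjoint interiors, and they cover $\Nil_3$ in a locally finite way. Two consecutive copies of $\Sigma$ meet exactly along their common boundary line. By Section~\ref{sub:reflection}, $\Rr(d,\alpha)$ is a smooth, properly embedded minimal surface. Property~1 follows from the description of $\wh D$, and Property~2 is immediate. By~\eqref{eq:rotation},
\[
r_+\circ r_-(x,y,z)=(x+k_1,\ y+4d,\ z+4d\,x+k_2)
\]
for some constants $k_1,k_2$. This is a left translation, which proves Property~4.

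Let $E$ be the union of $F(\{u\le-R_0\})$ and its image under $r_-$. It is a properly embedded annulus with compact boundary and one end. On $E$ we have $|\langle N,\partial_y\rangle|=|\tanh u|>0$. At infinity this quantity tends to $1$, and $y$ tends to $-d$. So the projection $(X,y)\mapsto X$ is a proper local diffeomorphism on $E$, and it is a finite covering over the exterior of a large disk. Since $E$ is embedded, the sheets are ordered by $y$, so each of them is a graph. Since $E$ has one end, there is only one sheet. The same argument applies at $y=d$, and Property~3 follows.

The isometry $(x,y,z)\mapsto(-x,-y,z)$ sends $\Sigma$ to a Riemann piece with $\phi_-=\pi$, and it replaces $(\lambda_-,\lambda_+)$ by $(-\lambda_+,-\lambda_-)$. This does not change $\ell$, so $\lambda_-=-\lambda_+=\ell/2$ by Lemma~\ref{lem:period}. Along $L_-$, formula~\eqref{eq:normal} gives
\[
N=-\frac{1}{\cosh u}\,(\partial_x+y\,\partial_z)-\tanh u\;\partial_y,
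\]
where $u$ runs from $-\infty$ to $\ell/2$ and back. The swept arc has length $\arccos(-\tanh(\ell/2))=\alpha$. The same holds on $L_+$, which proves Property~5.

By Property~2, the surface contains no other vertical geodesic. Isometries preserve the fibration, so $\alpha$ is invariant under congruence. The normal tends to $\pm\partial_y$ at infinity along each of these geodesics. Hence a congruence between two of the surfaces preserves the family of planes $P_t$, and $d$ is invariant too.

Finally, a Riemann piece with a vertical boundary line has $\phi_-\in\{0,\pi\}$. The isometry $(X,y)\mapsto(-X,y)$ exchanges these two cases, so the last statement follows from Theorem~\ref{thm:pieces}.
\end{proof}

Properties 1--4 only require the two boundary lines to be rotation axes. This is also the case in the universal cover $\wt{E}(2)$ of the group of rigid motions of the plane.

\begin{theorem}\label{thm:e2}
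For every left-invariant metric, $\wt{E}(2)$ contains properly embedded periodic minimal surfaces of genus zero with infinitely many ends.
\end{theorem}

\begin{proof}
Up to scaling, the space is $\R^2\rtimes_B\R$ with $B=\left(\begin{smallmatrix}0&-\mu\\1/\mu&0\end{smallmatrix}\right)$ for some $\mu\ge1$; see~\cite{MP}. Take $d$ to be a positive multiple of $\pi/2$. Since $B^2=-I$, the matrix $e^{2dB}$ equals $I$ or $-I$. Moreover, $B$ anticommutes with $\operatorname{diag}(-1,1)$. Hence, for $y_0=\pm d$ and any $x_0$, the map $(x,y,z)\mapsto(2x_0-x,\,2y_0-y,\,z)$ is an isometry. It is the rotation of angle $\pi$ about the line $\{x=x_0,\ y=y_0\}$. Every Riemann piece with $\phi_-=\pi$ can therefore be reflected as in the proof of Theorem~\ref{thm:riemann}.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:rep}}\label{app}

\noindent\emph{The minimal surface equation.} Consider the parametrization~\eqref{eq:param}. Its derivatives with respect to $\phi$ and $y$ are $(\rho n',0)$ and $(h_yn+h_{y\phi}n',1)$. Both are annihilated by the form $n\cdot dX-h_y\,dy$, whose norm is
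\[
W=\sqrt{w^2+h_y^2}=w\cosh u.
\]
This proves~\eqref{eq:normal}. Since the volume element is $dX\,dy$, the area element is $\rho W\,dy\,d\phi$. A compactly supported variation $k$ of $h$ has normal component $k/W$, and the corresponding first variation of area is
\[
\int k\,\big(W+W_{\phi\phi}-(\rho\tanh u)_y\big)\,dy\,d\phi.
\]
Put $I_1=w^{-3}+wu_\phi^2$ and $I_2=2w_\phi u_\phi+wu_{\phi\phi}$. From~\eqref{eq:w} and $h_y=w\sinh u$ we get
\[
W+W_{\phi\phi}=I_1\cosh u+I_2\sinh u,\qquad\rho_y=I_1\sinh u+I_2\cosh u.
\]
The factor of $k$ in the first variation is therefore $(I_1\cosh u-\rho u_y)/\cosh^2u$. So the surface is minimal if and only if
\begin{equation}\label{eq:min}
\rho\,u_y=(w^{-3}+wu_\phi^2)\cosh u.
\end{equation}
We also record the differential of $X=hn+h_\phi n'$:
\begin{equation}\label{eq:dX}
dX=n'\big(\rho\,d\phi+wu_\phi\cosh u\,dy\big)+\sinh u\,(wn+w_\phi n')\,dy.
\end{equation}

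\noindent\emph{The forms $\omega_\pm$.} Let $T(u,\phi)$ be any smooth function and put $v=wn+w_\phi n'$. By~\eqref{eq:w}, the partial derivative of $v$ with respect to $\phi$ is $w^{-3}n'$. Hence
\begin{align*}
d(v\,dT)&=-w^{-3}T_u\,n'\,du\wedge d\phi,& du\wedge(v\,dT)&=T_\phi v\,du\wedge d\phi,\\
d(n'\eta)&=\big(\Qq(T)\,n'-T_\phi v\big)\,du\wedge d\phi,& du\wedge(n'\eta)&=w^{-3}T_u\,n'\,du\wedge d\phi.
\end{align*}
Combining these identities gives
\begin{equation}\label{eq:closed}
d\omega_\pm=\tfrac12e^{\pm u}\,\Qq(T)\,n'\,du\wedge d\phi.
\end{equation}
So both forms are closed when $\Qq(T)=0$.

Suppose now that $T_u>0$, and let $u(y,\phi)$ be the inverse function. Then $T_u=1/u_y$ and $T_\phi=-u_\phi/u_y$, so that $\eta=(I_1/u_y)\,d\phi+wu_\phi\,dy$. Therefore
\begin{equation}\label{eq:sum}
\omega_++\omega_-=n'\Big(\frac{I_1\cosh u}{u_y}\,d\phi+wu_\phi\cosh u\,dy\Big)+\sinh u\,(wn+w_\phi n')\,dy.
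\end{equation}

\noindent\emph{Conclusion.} Let $T$ be as in the theorem, with $\omega_++\omega_-=dX$. Work in the coordinates $(y,\phi)$ and put $h=X\cdot n$. By~\eqref{eq:sum}, $X_\phi$ is a positive multiple of $n'$. It follows that $X=hn+h_\phi n'$, with
\[
h+h_{\phi\phi}=\frac{I_1\cosh u}{u_y}>0\qquad\text{and}\qquad h_y=w\sinh u.
\]
Thus each section is a Jordan curve of positive curvature with support function $h(y,\cdot)$, and $F$ is an embedding. Equation~\eqref{eq:min} holds, so the image of $F$ is minimal.

Conversely, take a minimal surface with convex sections. By~\eqref{eq:min} we have $u_y>0$, so $y$ is a smooth function $T$ of $(u,\phi)$ with $T_u>0$. Equations~\eqref{eq:min}, \eqref{eq:dX} and~\eqref{eq:sum} give $\omega_++\omega_-=dX$. This form is closed, so $\Qq(T)=0$ by~\eqref{eq:closed}. \qed

\end{document}
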